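\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{propa}{Proposition A}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{Branching random walk with site exhaustion on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a branching random walk on an infinite connected graph $G$ of bounded degree. Particles jump at rate $1$, split at rate $\lambda$, and die at rate $\varrho\Psi^\alpha$, where $\Psi$ counts all births and arrivals that have so far taken place at their current site. Mignon and Stauffer proved that on $\mathbb{Z}^d$, $d\geq 2$, the population can survive for all $\alpha,\lambda>0$ once $\varrho$ is small, and predicted the same on every graph with site percolation threshold $p_c(G)<1$. We prove this prediction, with no assumption of symmetry or amenability. For $\lambda$ bounded away from zero we obtain survival whenever $\varrho\leq c\lambda^{1-\alpha}$, which matches the known extinction condition up to the constant. Conversely, if $p_c(G)=1$, we show that the population dies out for all values of the parameters.
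\end{abstract}

\begin{keyword}
Branching random walk \sep site exhaustion \sep percolation \sep survival \sep stochastic domination
\MSC[2020] 60J80 \sep 60K35 \sep 82B43
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

This paper concerns a population that uses up its own habitat. The particles of a branching random walk (BRW) move on a graph, and each birth or arrival at a site permanently raises the death rate there. A site that has been used often therefore turns into a trap, and the population can persist only by moving on to fresh territory. The model was introduced by Mignon and Stauffer \cite{MS} under the name of \emph{BRW with site exhaustion}. Our aim is to identify the graphs on which it can survive, and to determine how much killing it can withstand.

On a general graph, survival is known only when the birth rate is large. In that regime a single visitor usually builds a large population on the spot, which then invades every neighboring site. For small birth rates, survival was proved in \cite{MS} on $\mathbb{Z}^d$, $d\geq2$, where a large box can take the place of a single site. Other graphs need not have such boxes. On the $3$-regular tree, a BRW with a small birth rate leaves every finite set for good, even without killing. A general graph may combine lattice-like and tree-like parts on all scales, so the particles that eventually invade a given site may have to return to it from arbitrarily far away, through a region in which they are themselves creating traps. The main task is to control these long excursions well enough to compare the process with independent percolation.

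\subsection{The model}

\textbf{1. The graph:} Let $G=(V,E)$ be an infinite, connected, simple graph with a distinguished site $o$. We write $d_v$ for the degree of $v$, and assume that $\Delta:=\sup_v d_v<\infty$. By $\Ber(p)$ we mean a random subset of $V$ that contains each site independently with probability $p$. Let $\theta_p(v)$ be the probability that $v$ belongs to an infinite component of $\Ber(p)$, and let $p_c(G)=\inf\{p:\theta_p(o)>0\}$.

\textbf{2. The particles:} Fix $\alpha,\lambda,\varrho>0$. The state at time $t$ is a pair $(\xi_t,\Psi_t)$ of finitely supported functions from $V$ to $\{0,1,2,\ldots\}$ with $\xi_t\leq\Psi_t$. Here $\xi_t(v)$ is the number of particles at $v$. Each particle jumps at rate $1$ to a uniformly chosen neighbor, and gives birth at rate $\lambda$ to a new particle at its own site.

\textbf{3. Exhaustion: } The \emph{odometer} $\Psi_t(v)$ increases by one whenever a particle is born at $v$ or jumps to $v$. Each particle at $v$ dies at rate $\varrho\Psi_t(v)^\alpha$.

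Unless stated otherwise, $\xi_0=\Psi_0=\one_{\{o\}}$. The population is dominated by a Yule process, so there is no explosion. The event of survival is
\[
S=\{\xi_t\not\equiv0\ \text{for all }t\geq0\}.
\]
Two combinations of the parameters will be used throughout:
\begin{equation}\label{eqkappa}
K=\Big(\frac{\lambda}{2\varrho}\Big)^{1/\alpha},\qquad \kappa=\frac K\lambda=\Big(\frac{\lambda^{1-\alpha}}{2\varrho}\Big)^{1/\alpha}.
\end{equation}
Thus $K$ is the odometer value at which the death rate reaches $\lambda/2$.

\subsection{History}

Survival of spatial branching systems under weak local regulation has mostly been studied on $\mathbb{Z}^d$ and $\mathbb{R}^d$. For regulation by the current population, see Etheridge \cite{E}, Birkner and Depperschmidt \cite{BD}, and Maillard and Penington \cite{MP}. Bertacchi and Zucca \cite{BZ} considered BRW on more general graphs with a cap on the number of particles per site. Regulation by the past appears in the measure-valued epidemics of Lalley, Perkins and Zheng \cite{LPZ}, and in the resource model of G{\l}uchowski and Menz \cite{GM}.

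The closest work is \cite{MS}, where the following is shown for every bounded-degree graph with $p_c(G)<1$. Survival has positive probability in three situations:
\begin{itemize}
\item $\alpha<1$ and $\lambda$ is large;
\item $\alpha=1$, $\varrho$ is small and $\lambda$ is large;
\item $\alpha>1$, $\lambda$ exceeds a certain constant, and $\varrho$ is small depending on $\lambda$.
\end{itemize}
In the other direction, \cite[Theorem 3]{MS} gives for each $\alpha$ a constant $C$ such that
\begin{equation}\label{eqMS}
\varrho>C\lambda^{1-\alpha}\quad\Longrightarrow\quad P(S)=0 .
\end{equation}
It is also proved there that every site is eventually abandoned, and that the population always dies out on $\mathbb{Z}$. In \cite[Section 2.1]{MS} the authors predict that, whenever $p_c(G)<1$, survival is possible for all $\alpha$ and $\lambda$ if $\varrho$ is small. They verify this for $G=\mathbb{Z}^d$, $d\geq2$ \cite[Theorem 9]{MS}.

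We borrow several standard tools. Stacks of instructions go back to Diaconis and Fulton \cite{DF}, and are also used in \cite{MS}. For the least action principle, see \cite{FLP,RS}. Averaging a supermartingale over an unknown parameter is the method of mixtures \cite{R}. Adding independent noise to a random set in order to dominate it by a product measure is an idea of Liggett, Schonmann and Stacey \cite{LSS}.

\subsection{Outline}

The results are stated in Section~\ref{section2}. In Section~\ref{section3} we construct the process and compare it with a system of topplings. Section~\ref{section4} describes the region affected by a sparse set of traps, and Section~\ref{section5} contains the key estimate on excursions. The two theorems are proved in Sections~\ref{section6} and~\ref{section7}. Some open questions are listed in Section~\ref{section8}.

\section{Main Results}\label{section2}

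\begin{theorem}[Survival when $p_c<1$]\label{thm1}
Suppose that $p_c(G)<1$, and let $\alpha>0$.
\begin{enumerate}
\item[(a)] For every $\lambda_0>0$ there is $c>0$, depending only on $\alpha$, $\lambda_0$, $\Delta$ and $p_c(G)$, such that $P(S)>0$ whenever $\lambda\geq\lambda_0$ and $\varrho\leq c\lambda^{1-\alpha}$.
\item[(b)] For every $\lambda>0$, we have $P(S)\to1$ as $\varrho\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Extinction when $p_c=1$]\label{thm2}
If $p_c(G)=1$, then $P(S)=0$ for all $\alpha,\lambda,\varrho>0$.
\end{theorem}

\begin{remark}[Sharpness]
For any fixed $\alpha$ and $\lambda$, the theorems say that survival is possible for some $\varrho>0$ if and only if $p_c(G)<1$. In view of \eqref{eqMS}, the order $\lambda^{1-\alpha}$ in Theorem~\ref{thm1}(a) cannot be improved. For example, if $\alpha>1$ and $\varrho\to0$, then the supremum of the birth rates that allow survival is of order $\varrho^{-1/(\alpha-1)}$.
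\end{remark}

\begin{remark}[Strategy]
We divide the particles into two colors. Blue particles matter only where they are numerous, and there they behave like a deterministic fluid that spreads out of the exhausted sites. If the fluid fails to fill a site, then its profile provides a weight function which shows that a BRW from that site can grow while avoiding the exhausted sites. Red particles make use of this. With probability bounded below, a red family either lives forever or brings many particles back to its starting site. These returns pay for new red families, and they continue to do so until the site is filled. As the red families use fresh randomness, the filled sites spread at least as well as a supercritical percolation cluster.
\end{remark}

\section{Preparations}\label{section3}

We write $w\sim v$ for adjacent sites, $B(v,r)$ for the closed ball in the graph distance, and
\[
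\Lap g(v)=\sum_{w\sim v}\big(g(w)-g(v)\big).
\]
An enumeration of $V$ is fixed, and `first' refers to it. In proving Theorem~\ref{thm1} we may assume that $\lambda_0\leq1$. We then always take $\lambda\geq\lambda_0$, and set
\begin{equation}\label{eqconst}
\mu=\frac{\lambda_0}{8},\qquad \beta=\frac{\lambda_0}{32},\qquad a=\frac{4\Delta}{\beta},\qquad c_0=\frac{\mu}{8\Delta}.
\end{equation}
Up to the end of Section~\ref{section6}, constants may depend on $\alpha$, $\lambda_0$ and $\Delta$, but not on $\lambda$ or $\varrho$. For a large parameter $T$, to be chosen later, let
\[
L=(a+3)T,\qquad b(x)=\lfloor\beta x\rfloor\,\one_{\{x\geq\sqrt T\}} .
\]

\subsection{Domination by product measures}

\begin{propa}[Finite range of dependence; \cite{LSS}]
For every $p\in(0,1)$ there is $\varepsilon=\varepsilon(p,\Delta)>0$ with the following property. Let $(\omega_v)_{v\in V}$ be independent random elements, and let $\Gamma$ be a random subset of $V$. If each event $\{v\in\Gamma\}$ is determined by $(\omega_w)_{w\in B(v,1)}$ and has probability at most $\varepsilon$, then $\Gamma$ is stochastically dominated by $\Ber(p)$.
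\end{propa}

\subsection{Clocks and instructions}\label{secclocks}

Put $r_v=d_v(1+5\lambda/4)$. An \emph{instruction} at $v$ reads
\begin{itemize}
\item `jump to $w$' with probability $1/r_v$, for each $w\sim v$;
\item `birth' with probability $3\lambda d_v/(4r_v)$;
\item `death' with probability $\lambda d_v/(2r_v)$.
\end{itemize}
A \emph{stack} at $v$ is an i.i.d.\ sequence of such instructions. Give every site $v$ a stack and three Poisson processes $N_v$, $Q_v$, $D_v$, with respective rates $r_v$, $\lambda d_v/4$ and $1$. All these objects are independent.

We construct the process by random time changes \cite[Chapter 6]{EK}. Let
\[
f_t(v)=\frac1{d_v}\int_0^t\xi_s(v)\,ds,\qquad h_t(v)=\int_0^t\big(\varrho\Psi_s(v)^\alpha-\lambda/2\big)_+\,\xi_s(v)\,ds .
\]
When $N_v(f_t(v))$ increases, a particle at $v$ carries out the next instruction of the stack, except that a death instruction is obeyed only with probability $1\wedge(2\varrho\Psi_{t-}(v)^\alpha/\lambda)$. When $Q_v(f_t(v))$ increases, there is an \emph{extra birth} at $v$. When $D_v(h_t(v))$ increases, there is an \emph{extra death} at $v$. The resulting rates per particle are $1$, $\lambda$ and $\varrho\Psi^\alpha$, as required. Note that
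\begin{equation}\label{eqdepart}
\Psi_t(v)=\Psi_0(v)-\xi_0(v)+\xi_t(v)+\#\{\text{deaths at $v$ and jumps from $v$ up to time $t$}\}.
\end{equation}

A \emph{clock vector} is a finitely supported function $x$ such that each $r_vx(v)$ is a nonnegative integer. Among the first $r_vx(v)$ instructions at $v$, let $J_{vw}(x(v))$ be the number of jumps to $w$, and let $A_v(x(v))$ be the number of birth instructions minus the number of death instructions. The net number of particles that all these instructions bring to $v$ is
\[
\Phi_v(x)=A_v(x(v))+\sum_{w\sim v}\big(J_{wv}(x(w))-J_{vw}(x(v))\big).
\]
The least action principle rests on the following property:
\begin{equation}\label{eqleast}
x\leq X\ \text{ and }\ x(v)=X(v)\quad\Longrightarrow\quad\Phi_v(x)\leq\Phi_v(X).
\end{equation}
To \emph{topple} $v$ means to increase $x(v)$ by $1/r_v$, that is, to use one more instruction at $v$.

\subsection{Comparison with a toppling system}

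Given a set $\Sigma\subseteq V$ of \emph{sinks}, call a toppling of $v$ \emph{legal} for the clock vector $x$ if
\begin{equation}\label{eqlegal}
v\notin\Sigma,\qquad x(v)<L,\qquad \xi_0(v)+2b(x(v))+\Phi_v(x)>0 .
\end{equation}
In this system all death instructions are obeyed, each site has a finite capacity, and the extra births are replaced by the deterministic bonus $2b$.

\begin{proposition}[Sparse sinks]\label{prop1}
Let $\varepsilon>0$. For every sufficiently large $T$ there is $\kappa_1$ such that, if $\kappa\geq\kappa_1$, then there is a random set $\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] The event $\{v\in\Sigma\}$ is determined by $(N_w,Q_w,D_w)_{w\in B(v,1)}$ and has probability at most $\varepsilon$. In particular, $\Sigma$ is independent of the stacks.
\item[(ii)] For any initial state with $\max_v\Psi_0(v)\leq K/4$, almost surely on $S^c$, every sequence of legal topplings that starts from $x\equiv0$ is finite.
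\end{enumerate}
\end{proposition}

\begin{proof}
Observe that $K\geq\lambda_0\kappa$ and $r_v\leq3\Delta\lambda/\lambda_0=3\Delta K/(\lambda_0\kappa)$. We assume that $K\geq1$.

For $\alpha>1$ we first bound the clocks. Let $e_{w,1},e_{w,2},\ldots$ be the interarrival times of $D_w$, and put
\[
Z_w=\inf\{x:Q_w(x)\geq2K\}+\sum_{i\geq1}\frac{2e_{w,i}}{\varrho\,(i\vee K)^\alpha}.
\]
Once $f_t(w)$ has passed the first term, we have $\Psi_t(w)\geq2K$, and hence $\varrho\Psi_t(w)^\alpha\geq\lambda$. If $w$ is occupied and has seen $i-1$ extra deaths, then also $\Psi_t(w)\geq i$ by \eqref{eqdepart}. At such times $dh_t(w)\geq\frac12\varrho(i\vee K)^\alpha\,df_t(w)$, while the total increase of $h_t(w)$ over these times is at most $e_{w,i}$. Therefore $f_t(w)\leq Z_w$ for all $t$. Since $\varrho K^\alpha=\lambda/2$,
\[
E Z_w\leq\frac{12K}{\lambda}+\frac4\lambda\sum_{i\geq1}\Big(\frac{K}{i\vee K}\Big)^\alpha\leq C\kappa .
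\]
As $Z_w$ is independent of $N_w$, it follows that $E N_w(Z_w)\leq C'K$.

Now let $\alpha>0$ be arbitrary. Let $\tau_{v,n}$ be the $n$th point of $N_v$, and let $n_v=\lceil Lr_v\rceil$. Given a constant $R$, declare $v$ a sink unless all of the following hold:
\begin{enumerate}
\item[(S1)] $\tau_{v,n_v}\leq2L$, and $Q_v(\tau_{v,n})\geq2\beta n/r_v$ for all $n\geq r_v\sqrt T$;
\item[(S2)] $D_v(s/4)\leq s/2$ for all $s\geq K$;
\item[(S3)] if $\alpha>1$, then $Q_v(2L)\leq K$ and $N_w(Z_w)\leq RK$ for all $w\sim v$.
\end{enumerate}
By the strong law of large numbers, with probability tending to one as $T\to\infty$ we have $1/2\leq r_v\tau_{v,n}/n\leq3/2$ for all $n\geq\sqrt T$, and $Q_v(x)\geq\lambda_0x/8$ for all $x\geq\sqrt T/2$. This is uniform in $v$ and $\lambda\geq\lambda_0$. So (S1) fails with probability at most $\varepsilon/3$ when $T$ is large. The same is true of (S2) when $\kappa$ is large. By Markov's inequality it is also true of (S3) when $R$ and $\kappa$ are large, since $EQ_v(2L)\leq\Delta LK/(2\kappa)$. This proves (i). We enlarge $\kappa_1$ so that, in addition,
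\begin{equation}\label{eqkappa1}
n_v\leq K/4,\qquad \kappa\geq4\Delta L(2+\Delta R)^{(\alpha-1)_+}.
\end{equation}

On $S^c$ only finitely many transitions occur, so $X(v)=N_v(f_\infty(v))/r_v$ is a clock vector. Consider $v\notin\Sigma$ with $X(v)<L$. Then $f_\infty(v)\leq2L$ by (S1). We claim that $\psi:=\Psi_\infty(v)\leq K$.

Suppose that $\psi>K$. If $\alpha>1$, counting births and arrivals gives $\psi\leq K/4+n_v+K+\Delta RK\leq(2+\Delta R)K$. Hence, for every $\alpha>0$, \eqref{eqkappa1} yields
\[
h_\infty(v)\leq2\Delta L\varrho\psi^\alpha=\frac{\Delta L}{\kappa}\Big(\frac\psi K\Big)^{\alpha-1}\psi\leq\frac\psi4 .
\]
By \eqref{eqdepart} and (S2), $\psi\leq K/4+n_v+D_v(\psi/4)\leq K/2+\psi/2<\psi$. This contradiction proves the claim.

It follows that no extra death occurs at $v$. By (S1) there are at least $2b(X(v))$ extra births. Since $v$ is empty in the end,
\begin{equation}\label{eqstable}
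\xi_0(v)+2b(X(v))+\Phi_v(X)\leq0\qquad\text{whenever }v\notin\Sigma\text{ and }X(v)<L .
\end{equation}
If $x\leq X$ and a toppling of $v$ is legal for $x$, then $x(v)<X(v)$ by \eqref{eqleast} and \eqref{eqstable}. Thus legal topplings preserve the inequality $x\leq X$, and (ii) follows.
\end{proof}

\section{The hull of a set of traps}\label{section4}

Traps may affect the growth of a BRW from far away. For instance, if all leaves of a deep finite binary tree are traps, they can absorb a population started at the root. In this section we define the affected region, and show that it is sparse when the traps are.

\begin{definition}
A function $u:V\to[0,1]$ is \emph{admissible} for $\Gamma\subseteq V$ if $u=0$ on $\Gamma$ and
\begin{equation}\label{eqadm}
\Lap u+\mu u\geq\mu/4\quad\text{on }\{u>0\}.
\end{equation}
Let $u_\Gamma$ be the pointwise supremum of all admissible functions. The \emph{hull} of $\Gamma$ is $H(\Gamma)=\{u_\Gamma<1\}$.
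\end{definition}

Condition \eqref{eqadm} is equivalent to
\[
(d_v-\mu)u(v)\leq\Big(\sum_{w\sim v}u(w)-\mu/4\Big)_+\quad\text{for all }v .
\]
The right-hand side is continuous and nondecreasing in $u$, so the condition is preserved by suprema and by pointwise limits. In particular, $u_\Gamma$ is admissible. Clearly $\Gamma\subseteq H(\Gamma)$, and $H$ is increasing. If $\Gamma_n\uparrow\Gamma$, then the decreasing limit of $u_{\Gamma_n}$ is admissible for $\Gamma$ and is at least $u_\Gamma$. Hence it equals $u_\Gamma$, and $H(\Gamma_n)\uparrow H(\Gamma)$.

\begin{lemma}[Components of the hull]\label{lemma1}
Let $\Gamma$ be finite, let $W$ be a connected component of $H(\Gamma)$, and put $C_0=6\Delta^2/\mu^2$. Then
\[
|W|\leq C_0|\Gamma\cap W|\qquad\text{and}\qquad H(\Gamma)\setminus W\subseteq H(\Gamma\setminus W).
\]
\end{lemma}

\begin{proof}
Consider the energy
\[
\mathcal E(u)=\frac12\sum_{\{v,w\}\in E}\big(u(v)-u(w)\big)^2+\frac\mu4\sum_{v}\big(1-u(v)\big)\big(1+2u(v)\big)
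\]
on the set of $u\in[0,1]^V$ that vanish on $\Gamma$. In the product topology this set is compact and $\mathcal E$ is lower semicontinuous. So there is a minimizer $u_*$, and $\mathcal E(u_*)\leq\mathcal E(\one_{V\setminus\Gamma})\leq\Delta|\Gamma|$. The derivative of $\mathcal E$ in the coordinate $v$ is $-\Lap u(v)-\mu u(v)+\mu/4$. At $u_*$ it is nonpositive wherever $u_*(v)>0$. Thus $u_*$ is admissible, and
\[
\sum_v\big(1-u_\Gamma(v)\big)\leq\sum_v\big(1-u_*(v)\big)\leq\frac{4\Delta}{\mu}|\Gamma| .
\]
If $v\in H(\Gamma)\setminus\Gamma$, then $\sum_{w\sim v}(1-u_\Gamma(w))>3\mu/4$. Indeed, otherwise $u_\Gamma$ would remain admissible after its value at $v$ is raised to $1$. Summing over such $v$ gives
\begin{equation}\label{eqvolume}
|H(\Gamma)|\leq|\Gamma|+\frac{4\Delta}{3\mu}\cdot\frac{4\Delta}{\mu}|\Gamma|\leq C_0|\Gamma| .
\end{equation}

Next let $U$ be any union of components of $H(\Gamma)$. Define $u=u_{\Gamma\cap U}$ on $U$, and $u=u_\Gamma$ off $U$. Then $u\geq u_\Gamma$ everywhere, and $u=1$ at all neighbors of $U$ that lie outside $U$. The first fact gives \eqref{eqadm} off $U$, and the second gives it on $U$. So $u$ is admissible for $\Gamma$, whence $u=u_\Gamma$ and $U\subseteq H(\Gamma\cap U)$. Taking $U=W$ and applying \eqref{eqvolume} to $\Gamma\cap W$ proves the first assertion. Taking $U=H(\Gamma)\setminus W$ proves the second.
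\end{proof}

\begin{proposition}[The hull of a sparse set is sparse]\label{prop2}
For every $\varepsilon\in(0,1)$ there is $p>0$ such that $H(\Ber(p))$ is stochastically dominated by $\Ber(\varepsilon)$.
\end{proposition}

\begin{proof}
Since the hull commutes with increasing limits, it suffices to treat the restriction $\Gamma$ of $\Ber(p)$ to an arbitrary finite set. Assume that $p\leq1/2$. Let $\Xi$ be the union of $H(\Gamma)$ and an independent copy of $\Ber(\varepsilon/2)$. Fix finite sets $I\subseteq U$ and a site $v\notin U$, and let $F=\{\Xi\cap U=I\}$. Then
\[
\ell(\gamma):=P(F\mid\Gamma=\gamma)=\one_{\{H(\gamma)\cap U\subseteq I\}}\,(\varepsilon/2)^{|I\setminus H(\gamma)|}\,(1-\varepsilon/2)^{|U\setminus I|}.
\]
Suppose that $v\in H(\gamma)$. Let $W$ be its component, and put $\gamma'=\gamma\setminus W$. By Lemma~\ref{lemma1}, we have $H(\gamma)\setminus W\subseteq H(\gamma')\subseteq H(\gamma)$ and $|\gamma\cap W|\geq|W|/C_0$. Therefore
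\[
\ell(\gamma)\leq(2/\varepsilon)^{|W|}\ell(\gamma'),\qquad P(\Gamma=\gamma)\leq(2p)^{|W|/C_0}P(\Gamma=\gamma').
\]
There are at most $\Delta^{2n}$ connected sets of size $n$ that contain $v$. Given $W$ and $\gamma'$, there are at most $2^{|W|}$ choices of $\gamma$. Hence
\[
P\big(v\in H(\Gamma),\,F\big)\leq P(F)\sum_{n\geq1}\Big(\frac{4\Delta^2}{\varepsilon}(2p)^{1/C_0}\Big)^n\leq\frac\varepsilon2P(F)
\]
for small $p$. Thus $P(v\in\Xi\mid F)\leq\varepsilon$. Sampling the sites one at a time, we can couple $\Xi$ as a subset of $\Ber(\varepsilon)$.
\end{proof}

\section{Returning to the starting site}\label{section5}

Let $\Lambda\subseteq V$ and $v_0\in V$. A \emph{family from $v_0$ in $\Lambda$} is the following toppling process, run with stacks of its own. Start from $x\equiv0$, and repeatedly topple the first site $v\in\Lambda$ such that
\[
x(v)<T\qquad\text{and}\qquad y_v(x):=\one_{\{v=v_0\}}+\Phi_v(x)>0 .
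\]
The family \emph{halts} if there is no such site. It \emph{succeeds} if it never halts, or if it halts with $x(v_0)\geq T/2$.

\begin{definition}
A \emph{weight} is a function $g:V\to\{0\}\cup[c_0,1]$ such that $\Lap g+\mu g\geq0$ on $\{g>0\}$.
\end{definition}

A weight ensures that the BRW killed on $\{g=0\}$ grows. The difficulty is that a family also loses particles at the sites where its own clock has run out. Such sites have, however, sent out about as many particles as they can take back. We turn this into a supermartingale for each guess of which sites will be heavily used, and then average over the guesses.

\begin{lemma}[Escape or return]\label{lemma2}
There are constants $c_1\in(0,1)$ and $T_1$ with the following property. If $T\geq T_1$, and $g$ is a weight with $\{g>0\}\subseteq\Lambda$ and $g(v_0)\geq1/2$, then a family from $v_0$ in $\Lambda$ succeeds with probability at least $c_1$.
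\end{lemma}

\begin{proof}
Put $\zeta=\lambda_0c_0^2/200$ and $\gamma=2\zeta^2/c_0$. Note that $\zeta\leq1/20$ and $\gamma\leq\zeta c_0$.

A \emph{labeling} $\sigma$ declares each site of $\{g>0\}$ either \emph{light} or \emph{heavy}, with $v_0$ light. Let $F$ be the event that the family does not succeed. On $F$, let $X$ be its final clock vector, and define the \emph{true labeling} $\sigma_*$ by calling $v$ heavy exactly when $X(v)\geq Tg(v)$. Then $v_0$ is indeed light, and $y_v(X)=0$ at every light site.

\medskip
\textbf{(i) An exploration for each labeling}
\medskip

Fix a labeling $\sigma$. We explore the stacks of the family, starting from $x\equiv0$. Let $O$ be the set of light sites $v$ at which $y_v(x)$ has been positive at some stage so far. Let $\mathcal A$ be the set of heavy sites that have been \emph{activated}, initially empty. Each step is as follows.
\begin{itemize}
\item If some heavy site outside $\mathcal A$ is adjacent to $O$, activate the first such site $w$. That is, add it to $\mathcal A$ and set $x(w)=\lceil Tg(w)r_w\rceil/r_w$.
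\item Otherwise, topple the first light site $v$ with $y_v(x)>0$. If there is none, stop.
\end{itemize}
At light sites we always have $y_v(x)\geq0$. A light site is toppled only after all its heavy neighbors have been activated. Let $n$ be the number of topplings of light sites at which the instruction was a jump. Then
\begin{equation}\label{eqsize}
|O\cup\mathcal A|\leq1+n+(\Delta+1)|\mathcal A| .
\end{equation}
The exploration consults the labels only on $O\cup\mathcal A$ and on the neighbors of this set.

On $F$, the exploration with $\sigma=\sigma_*$ preserves the inequality $x\leq X$. For activations this follows from the definition of heavy sites. For topplings it follows from \eqref{eqleast} and $y_v(X)=0$. So this exploration stops after finitely many steps. At its end, every light site satisfies
\begin{equation}\label{eqend}
y_v(x)=0\qquad\text{and}\qquad x(v)\leq Tg(v).
\end{equation}

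\medskip
\textbf{(ii) A supermartingale}
\medskip

For a fixed $\sigma$, let $Y=\sum_{v\text{ light}}g(v)y_v(x)$, and define
\[
M=\exp\Big\{\zeta\big(g(v_0)-Y\big)+\zeta^2n+\sum_{w\in\mathcal A}\ \sum_{v\sim w,\ v\text{ light}}q_{wv}\Big\},
\]
where
\[
q_{wv}=Tg(w)\big(\zeta g(v)-\zeta^2\big)-x(v)\big(\zeta g(w)-\gamma\big).
\]
Initially $M=1$. We check that $M$ is a supermartingale along the exploration, using $e^t\leq1+t+t^2$ for $|t|\leq1$.

Suppose that the next step activates $w$. At this moment $x(v)=0$ for all light $v\sim w$. Each of the instructions read at $w$ independently multiplies $e^{-\zeta Y}$ by a factor whose mean is
\[
1-\frac1{r_w}\sum_{v\sim w,\ v\text{ light}}\big(1-e^{-\zeta g(v)}\big)\leq\exp\Big\{-\frac1{r_w}\sum_{v\sim w,\ v\text{ light}}\big(\zeta g(v)-\zeta^2\big)\Big\}\leq1 .
\]
At least $Tg(w)r_w$ instructions are read, which compensates for the new terms $q_{wv}$.

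Suppose instead that the next step topples a light site $v$. Let $t$ be the increment of $-\zeta Y+\zeta^2n$, so that $|t|\leq2\zeta$. Let $m$ be the sum of $g(w)$ over the heavy neighbors $w$ of $v$. Then
\[
r_v\,Et=-\zeta\Big(\frac\lambda4d_vg(v)+\Lap g(v)-m\Big)+\zeta^2d_v,\qquad r_v\,Et^2\leq\frac54\zeta^2\lambda d_vg(v)+4\zeta^2d_v .
\]
Since $\Lap g(v)\geq-\mu g(v)\geq-\lambda d_vg(v)/8$ and $\zeta\leq1/20$,
\[
r_v(Ee^t-1)\leq\zeta m-\frac{\zeta\lambda}{16}d_vg(v)+5\zeta^2d_v\leq\zeta m-\gamma d_v .
\]
In the last step we used $\zeta\lambda g(v)\geq\zeta\lambda_0c_0=200\zeta^2/c_0$. All heavy neighbors of $v$ belong to $\mathcal A$, so the toppling lowers the sum of the $q_{wv}$ by at least $(\zeta m-\gamma d_v)/r_v$. This proves the supermartingale property.

Let $M_\sigma$ be the final value of $M$ if the exploration stops, and let $M_\sigma=0$ otherwise. By Fatou's lemma, $EM_\sigma\leq1$ for every fixed $\sigma$.

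\medskip
\textbf{(iii) Averaging over the labelings}
\medskip

Define $q\in(0,1)$ by $(1-q)^{\Delta+1}=e^{-\zeta^2}$. Let $\nu$ be the law under which the sites of $\{g>0\}\setminus\{v_0\}$ are heavy independently with probability $q$. By Fubini's theorem,
\begin{equation}\label{eqmixture}
E\int M_\sigma\,\nu(d\sigma)\leq1 .
\end{equation}
Now work on $F$, and let $n$, $O$, $\mathcal A$ denote the final values for the true labeling. By \eqref{eqend} and $\zeta g(w)\geq\gamma$,
\[
q_{wv}\geq T\big(\gamma g(v)-\zeta^2g(w)\big)\geq\zeta^2T .
\]
Every activated site has a light neighbor, and $Y=0$ at the end. Hence
\[
M_{\sigma_*}\geq\exp\{\zeta/2+\zeta^2n+\zeta^2T|\mathcal A|\}.
\]
Let $W$ consist of $O\cup\mathcal A$ and its neighbors. Then $M_\sigma=M_{\sigma_*}$ whenever $\sigma$ agrees with $\sigma_*$ on $W$. We have $|W|\leq(\Delta+1)|O\cup\mathcal A|$. Moreover, $W$ contains at most $(\Delta+1)|\mathcal A|$ heavy sites, because all heavy neighbors of $O$ have been activated. By \eqref{eqsize},
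\[
\nu(\sigma=\sigma_*\text{ on }W)\geq(1-q)^{|W|}q^{(\Delta+1)|\mathcal A|}\geq\exp\{-\zeta^2(1+n)-C_1|\mathcal A|\},
\]
where $C_1=(\Delta+1)(\zeta^2+\log(1/q))$. Take $T_1=C_1/\zeta^2$. For $T\geq T_1$ we obtain $\int M_\sigma\,\nu(d\sigma)\geq e^{\zeta/2-\zeta^2}\geq e^{\zeta/4}$ on $F$. Together with \eqref{eqmixture}, this gives $P(F)\leq e^{-\zeta/4}$. The lemma follows with $c_1=1-e^{-\zeta/4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{section6}

\subsection{Choice of constants}

Call a $\{0,1\}$-valued sequence \emph{$j$-lucky} if, for every $k\geq j$, the sum of its first $k$ terms is at least $c_1k/2$. Let $\pi(j)$ be the probability that an i.i.d.\ Bernoulli$(c_1)$ sequence is $j$-lucky. By the strong law of large numbers, $\pi(j)\uparrow1$. By the Harris inequality, $\pi(1)\geq c_1^j\pi(j)$ for all $j$, so $\pi(1)>0$.

Fix $p\in(0,1)$, and define $\varepsilon$ by $(1-\varepsilon)^2=p$. Choose $j_0$ with $\pi(j_0)\geq1-\varepsilon$. By Proposition A and Proposition~\ref{prop2}, there is $\varepsilon_1>0$ such that $H(\Gamma)$ is dominated by $\Ber(\varepsilon)$ whenever $\Gamma$ is as in Proposition A with marginals at most $2\varepsilon_1$.

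Put $\delta=\mu/(8(2\Delta+1))$. Call a stack at $v$ \emph{regular} if, for all clock values $x\leq T+1$ and all $w\sim v$,
\begin{equation}\label{eqregular}
|J_{vw}(x)-x|\leq\delta T\qquad\text{and}\qquad A_v(x)\geq\mu x-\delta T .
\end{equation}
By Doob's inequality, the first requirement fails with probability at most $\Delta(T+1)/(\delta T)^2$. For the second, the increment $\iota$ of $A_v$ due to one instruction satisfies
\[
Ee^{-\iota/20}\leq1-\frac{\lambda d_v}{80r_v}+\frac{\lambda d_v}{320r_v}\leq e^{-\mu/(20r_v)}.
\]
So $\exp\{(\mu x-A_v(x))/20\}$ is a supermartingale, and the second requirement fails with probability at most $e^{-\delta T/20}$.

We now fix $T\geq T_1\vee1$ so large that Proposition~\ref{prop1} applies with $\varepsilon_1$, that a stack is irregular with probability at most $\varepsilon_1/(\Delta+1)$, and that
\begin{equation}\label{eqT}
c_1T/4\geq\sqrt T,\qquad\beta c_1T\geq12,\qquad b\big(T/(4\Delta)\big)\geq j_0 .
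\end{equation}
Let $\kappa_1$ and $\Sigma$ be given by Proposition~\ref{prop1}. From now on, assume that
\begin{equation}\label{eqstanding}
\kappa\geq\kappa_1\qquad\text{and}\qquad\max_v\Psi_0(v)\leq K/4 .
\end{equation}

\subsection{Comparison with percolation}

\noindent\textbf{\underline{Part 1}: A toppling procedure with two colors}
\medskip

Particles are either \emph{blue}, or unused \emph{seeds}, or members of \emph{red families}. The initial particles are seeds. Each toppling is performed by a particle at the toppled site, and any offspring it produces keep its color and family. Let $z(v)$ be the part of the total clock $x(v)$ that is due to blue topplings. Call $v$ \emph{full} if $x(v)-z(v)\geq aT$. For each unit by which $b(x(v))$ increases, one blue particle and one seed are added at $v$.

The procedure alternates between two operations.
\begin{enumerate}
\item[(1)] As long as there is a site $v\notin\Sigma$ that has a blue particle and $z(v)<T$, topple the first such site with a blue particle.
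\item[(2)] If there is no seed, terminate. Otherwise, turn a seed at the first site $v_0$ that has one into a red particle. Run a family from $v_0$ in $\Lambda$ until it halts, where $\Lambda$ is the set of sites that are not sinks and are not full at the time of this launch. The family counts its own clocks from zero, and its leftover particles are never used again.
\end{enumerate}
Either operation may go on forever, in which case the procedure does not terminate.

At all times $z(v)<T+1$ and $x(v)-z(v)<(a+1)T+1$. Just before a toppling of $v$, one of these bounds holds without the final $+1$, so $x(v)<L$. The total number of particles at $v$ is $\xi_0(v)+2b(x(v))+\Phi_v(x)$. Hence all topplings are legal in the sense of \eqref{eqlegal}. If $\mathcal T$ is the event that the procedure terminates, then Proposition~\ref{prop1} gives
\begin{equation}\label{eqterminate}
P(S^c)\leq P(\mathcal T).
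\end{equation}

The procedure uses only $\Sigma$ and the instructions already read, and $\Sigma$ is independent of the stacks. So each new instruction is independent of the past, given the site at which it is read. The law of the procedure is therefore unchanged if blue topplings read from one set of stacks and each red family reads from a new, independent set. We use this version from now on.

Let $\Gamma$ consist of the sinks, together with all sites $v$ such that some blue stack in $B(v,1)$ is irregular. Write $u=u_\Gamma$, and call $v$ \emph{good} if $u(v)=1$. By our choice of constants, the set of good sites dominates $\Ber(1-\varepsilon)$. It is measurable with respect to the $\sigma$-field $\mathcal G$ generated by $\Sigma$ and the blue stacks. The stacks of the red families are independent of $\mathcal G$.

\bigskip
\noindent\textbf{\underline{Part 2}: The blue clocks provide a weight}
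\medskip

Consider a moment at which operation (1) has just been completed, and put $s=z/T$. Let $v\notin\Gamma$ satisfy $s(v)<1$. Then $v$ has no blue particle, so
\begin{equation}\label{eqblue}
b(x(v))+\Phi_v(z)=0,
\end{equation}
where $\Phi$ refers to the blue stacks. By \eqref{eqregular}, $\Phi_v(z)\geq\mu z(v)+\Lap z(v)-(2\Delta+1)\delta T$. Consequently,
\begin{equation}\label{eqsuper}
\Lap s(v)+\mu s(v)\leq\mu/8 .
\end{equation}
Moreover, such a site is not full. Indeed, at a full site $b(x(v))\geq\beta aT-1=4\Delta T-1$, whereas $\Phi_v(z)\geq-(2\Delta+1)T$ by \eqref{eqregular}. This contradicts \eqref{eqblue}, as $\Delta\geq2$.

Now define
\[
g=(u-s)\one_{\{u-s\geq c_0\}} .
\]
If $g(v)>0$, then $u(v)>0$ and $s(v)<1$. Thus $v\notin\Gamma$, and $v$ is neither a sink nor full. Since $g\geq u-s-c_0$ everywhere, \eqref{eqadm}, \eqref{eqsuper} and \eqref{eqconst} give
\[
\Lap g(v)+\mu g(v)\geq\frac\mu4-\frac\mu8-\Delta c_0=0 .
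\]
So $g$ is a weight, and $\{g>0\}$ is contained in the set $\Lambda$ of the next family.

Call $v$ \emph{reached} once $z(v)\geq T/2$. At a good site that has not been reached, $g(v)\geq1/2$. Both $g$ and $\Lambda$ are determined by $\mathcal G$ and the earlier families. By Lemma~\ref{lemma2}, a family launched from a good, unreached site therefore succeeds with conditional probability at least $c_1$, given $\mathcal G$ and the earlier families.

\bigskip
\noindent\textbf{\underline{Part 3}: The reached sites contain a percolation cluster}
\medskip

We define an array $(\chi_{v,k})_{v\in V,\,k\geq1}$ on an enlarged probability space. Suppose that the $k$th family from $v$ is launched while $v$ is good and unreached, and that its conditional probability of success is $c'\geq c_1$. Set $\chi_{v,k}=1$ if the family succeeds and an independent uniform variable is at most $c_1/c'$, and set $\chi_{v,k}=0$ otherwise. Fill all other entries with independent Bernoulli$(c_1)$ variables.

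Each index $(v,k)$ is selected before the corresponding stacks are examined, and is selected at most once. Hence the array is i.i.d.\ Bernoulli$(c_1)$ and independent of $\mathcal G$. Call $v$ \emph{$j$-lucky} if the sequence $(\chi_{v,k})_{k\geq1}$ is. Call $v$ \emph{open} if it is good and $j_0$-lucky. The set of open sites dominates $\Ber(p)$.

Assume that $\mathcal T$ occurs, and consider the final state. Every seed has been used, so the number of families launched from $v$ is
\[
k(v)=\xi_0(v)+b(x(v)).
\]
We claim that, for every $j\geq1$,
\begin{equation}\label{eqclaim}
v\text{ is good and $j$-lucky, and }k(v)\geq j\quad\Longrightarrow\quad v\text{ is reached}.
\end{equation}
If not, then $v$ was unreached at every launch, and at least $c_1k(v)/2$ of its families succeeded. All of them halted, so each successful one contributed at least $T/2$ to $x(v)$. Thus $x(v)\geq c_1Tk(v)/4$. By \eqref{eqT},
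\[
k(v)\geq b(x(v))\geq3k(v)-1,
\]
which is impossible. This proves \eqref{eqclaim}.

Next, let $w$ be reached and let $v\sim w$ be open. Suppose that $v$ is not reached. Then \eqref{eqsuper} gives $d_vs(v)\geq s(w)-\mu/8\geq1/4$. Hence $x(v)\geq T/(4\Delta)$, and $k(v)\geq j_0$ by \eqref{eqT}. This contradicts \eqref{eqclaim}. So every open neighbor of a reached site is reached.

On $\mathcal T$ only finitely many sites are reached. Applying \eqref{eqclaim} with $j=\xi_0(v)$, and using \eqref{eqterminate}, we conclude that under \eqref{eqstanding},
\begin{equation}\label{eqmain}
P(S)\geq P\big(\exists\,v:\ \xi_0(v)\geq1,\ v\text{ is $\xi_0(v)$-lucky and lies in an infinite open cluster}\big).
\end{equation}

\subsection{Conclusion of the proof}

For part (a), take $p=(1+p_c(G))/2$. For the initial state $\xi_0=\Psi_0=j_0\one_{\{o\}}$, inequality \eqref{eqmain} gives $P(S)\geq\theta_p(o)>0$, provided that $\kappa\geq\kappa_1\vee(4j_0/\lambda_0)$. By \eqref{eqkappa}, this condition has the form $\varrho\leq c\lambda^{1-\alpha}$. The process started from one particle enters this state if its first $j_0-1$ transitions are births, which has positive probability. Part (a) follows from the strong Markov property.

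For part (b), fix $\lambda$, take $\lambda_0=\lambda\wedge1$, and let $\eta>0$. From \eqref{eqmain},
\begin{equation}\label{eqtwoterms}
P(S^c)\leq\prod_{v:\,\xi_0(v)\geq1}\big(1-\pi(\xi_0(v))\big)+\sum_{v:\,\xi_0(v)\geq1}\big(1-\theta_p(v)\big).
\end{equation}
A state with at least $j^2$ particles has either $j$ occupied sites or a site with at least $j$ particles. We can therefore fix $j$ so that the product is at most $\eta$ for all such states.

Without deaths, the population tends to infinity. So there are a time $t$ and a finite set $\mathcal S$ of states, each with at least $j^2$ particles, such that the process with $\varrho=0$ is in $\mathcal S$ at time $t$ with probability at least $1-\eta$. The probability of a death before time $t$ tends to zero with $\varrho$. Hence, for small $\varrho$, the state at time $t$ lies in $\mathcal S$ with probability at least $1-2\eta$.

Finally, $\theta_p(v)\to1$ as $p\to1$ for each $v$. Indeed, $B(v,r)$ meets an infinite cluster with probability tending to one as $r\to\infty$, uniformly over $p\geq(1+p_c(G))/2$, and for fixed $r$ the whole ball is open with probability tending to one as $p\to1$. Choose $p$ so that the sum in \eqref{eqtwoterms} is at most $\eta$ for every state in $\mathcal S$. For small $\varrho$, all these states satisfy \eqref{eqstanding}. The Markov property at time $t$ now gives $P(S^c)\leq4\eta$. This completes the proof of Theorem~\ref{thm1}. \qed

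\section{Proof of Theorem~\ref{thm2}}\label{section7}

We use the construction of Section~\ref{secclocks}. Constants may now depend on all of $\alpha$, $\lambda$, $\varrho$ and $\Delta$.

\bigskip
\noindent\textbf{\underline{Part 1}: A bound on the clocks that does not involve the stacks}
\medskip

Let $m=2\Delta(1+3\lambda/2)$, which is at least twice the rate of $N_v+Q_v$. Let $\eta=1/(2\Delta^2(\Delta+1)m)$. Choose an integer $i_0$ with $\varrho i_0^\alpha\geq\lambda/2+2/\eta$, and let $\tau_v$ be the $i_0$th point of $Q_v$. Put
\[
U_v'=\sup_{s\geq0}\big(s/2-D_v(s)\big),\qquad U_v''=\sup_{x\geq0}\big(N_v(x)+Q_v(x)-mx\big),
\]
and $U_v=1+\tau_v+U_v'+U_v''$. The variables $U_v$ are independent of each other and of the stacks. Exponential martingales give $P(U_v>s)\leq Ce^{-cs}$, uniformly in $v$.

Once $f_t(v)\geq\tau_v$, we have $\Psi_t(v)\geq i_0$, and so $dh_t(v)\geq(2/\eta)\,df_t(v)$. The number of extra deaths at $v$ by time $t$ is therefore at least $(f_t(v)-\tau_v)/\eta-U_v'$. By \eqref{eqdepart}, it is at most
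\[
\Psi_t(v)\leq1+\sum_{w\in B(v,1)}\big(U_w''+mf_t(w)\big).
\]
Combining the two bounds, we get
\[
f_t(v)\leq(\Delta+1)\max_{w\in B(v,1)}U_w+\frac1{2\Delta^2}\max_{w\in B(v,1)}f_t(w).
\]
Since $f_t$ is bounded, we may iterate this inequality and then let $t\to\infty$. This yields
\begin{equation}\label{eqclock}
f_\infty(v)\leq(\Delta+1)\sum_{k\geq0}(2\Delta^2)^{-k}\max_{w\in B(v,k+1)}U_w .
\end{equation}
As $|B(v,r)|\leq\Delta^{r+1}$, the right-hand side has finite mean. So almost surely $f_\infty(v)<\infty$ for all $v$.

\bigskip
\noindent\textbf{\underline{Part 2}: Sites that no particle leaves}
\medskip

Given $M$, call $v$ \emph{calm} if $U_w\leq M\Delta^{2r}$ for all $r\geq1$ and $w\in B(v,r)$. By \eqref{eqclock}, there is an integer $M'=M'(M)$ such that, at every calm site, the number of instructions used is
\[
N_v(f_\infty(v))\leq U_v+mf_\infty(v)\leq M'.
\]

We claim that, for large $M$, the calm sites dominate $\Ber(1/2)$. Let $R_w$ be the largest $r\geq1$ with $U_w>M\Delta^{2r}$, and let $R_w=0$ if there is none. The sites that are not calm form the union of the balls $B(w,R_w)$ with $R_w\geq1$.

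For each $w\in V$, $r\geq1$ and $y\in B(w,r)$, toss an independent coin $(w,r,y)$ that shows heads with probability $\Delta^{-2r-2}$. Let $R_w'$ be the largest $r$ for which all the coins $(w,r,\cdot)$ show heads, or $0$ if there is none. For large $M$ and all $r\geq1$,
\[
P(R_w\geq r)\leq Ce^{-cM\Delta^{2r}}\leq\big(\Delta^{-2r-2}\big)^{\Delta^{r+1}}\leq P(R_w'\geq r).
\]
Both families of radii are independent over $w$, so we may couple them with $R_w\leq R_w'$. Then every site $y$ that is not calm has a coin $(\cdot,\cdot,y)$ showing heads. These events are independent over $y$, and each has probability at most $\sum_{r\geq1}\Delta^{-r-1}\leq1/2$. This proves the claim.

Call $v$ \emph{blocked} if it is calm and none of its first $M'$ instructions is a jump. The second condition has the same probability $q>0$ at every site, independently over sites and independently of $(U_w)$. So the unblocked sites are dominated by $\Ber(1-q/2)$. Since $p_c(G)=1$, almost surely all their components are finite.

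No particle ever jumps from a blocked site. The sites from which some particle jumps form a connected set that contains $o$, unless there are none. Hence only finitely many sites are ever occupied. The extinction time is at most
\[
\int_0^\infty\sum_v\xi_t(v)\,dt=\sum_vd_vf_\infty(v),
\]
which is almost surely finite. This proves Theorem~\ref{thm2}. \qed

\section{Further problems}\label{section8}

\noindent\textbf{Problem 1: Small birth rates.}
\medskip

Theorem~\ref{thm1} and \eqref{eqMS} locate the survival region up to constants when $\lambda$ is bounded away from zero. We have not tried to optimize the dependence of $c$ on $\lambda_0$. How does the supremum of the values of $\varrho$ that allow survival behave as $\lambda\to0$, and which features of $G$ determine it?

\bigskip
\noindent\textbf{Problem 2: A single threshold.}
\medskip

Additional particles raise the death rate of the others, so there is no obvious monotonicity in $\varrho$. For fixed $\alpha$ and $\lambda$, is the set $\{\varrho:P(S)>0\}$ an interval?

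\bigskip
\noindent\textbf{Problem 3: Unbounded degrees.}
\medskip

The bound on the degrees enters every step above. Does Theorem~\ref{thm1}(b) hold on almost every infinite Galton--Watson tree with a heavy-tailed offspring law?

\end{document}
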